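\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eor}{\hfill$\triangleleft$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Sobolev versus $\Cont^1$ local minimizers in Kirchhoff type problems without ellipticity}
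\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Brezis--Nirenberg theorem on local minimizers does not depend on ellipticity. A local minimizer in $\Cont^1$ is a local minimizer in the Sobolev space whenever the integrand is H\"older continuous in $x$ and its modulus of convexity has an integrable logarithm. No differentiability or upper growth condition is imposed on the integrand, and a Kirchhoff term and a critical nonlinearity are allowed. The proof rests on a new gradient estimate, which holds even where $\Cont^1$ regularity is false.

We also prove $\Cont^1$ regularity up to the boundary, in every dimension and for every $p>1$, for the $p$-Laplacian of a class of norms which need not be uniformly elliptic and which contains all real analytic norms.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35J20, 35J70, 49K10, 49N60.

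\noindent{\bf Key words and phrases:} local minimizers, Kirchhoff equation, degenerate problems, a-priori estimates, Finsler $p$-Laplacian, boundary regularity.
\end{abstract}

\section{Introduction}

Our aim is to understand for which functionals a local minimizer in $\Cont^1$ is also a local minimizer in the energy space. We work with the problem
\begin{equation}\label{eq_P}
\begin{cases}
-M(E(u))\,\dv D_\xi H(x,\nabla u)=f(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad E(u)=\int_\Omega H(x,\nabla u),
\end{equation}
where $H$ is convex in the gradient, and with its functional
\begin{equation}\label{eq_J}
J(u)=\widehat M(E(u))-\int_\Omega F(x,u),\qquad \widehat M(t)=\int_0^tM,\quad F(x,s)=\int_0^sf(x,\cdot).
\end{equation}

Brezis and Nirenberg \cite{BN} proved that the two notions of local minimizer agree for the Laplacian. Their theorem was extended to the $p$-Laplacian \cite{GPM,GZ,BIU}, to isotropic Orlicz integrands \cite{TF} and to nondegenerate Kirchhoff terms \cite{Fan}. All these proofs use uniform $\Cont^{1,\alpha}$ estimates such as Lieberman's \cite{Lie}. Iturriaga and Massa \cite{IM} discovered that both the estimates and the theorem may fail when $M$ vanishes at the minimizer. But \eqref{eq_P} can also degenerate through $H$, and in that case $\Cont^1$ estimates are in general false \cite{Moo}. One may then ask whether the theorem is lost together with the estimates.

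Our main result, Theorem \ref{th_BN}, says that it is not. If $M$ is positive at the minimizer, a very weak quantitative form of strict convexity is all that is needed. The Hessian of $H$ may vanish in some directions and blow up in others, and $H$ need not be differentiable. Strict convexity cannot be dropped (Section \ref{sec_ex}). Model cases are
\begin{equation}\label{eq_models}
\sum_{i=1}^N|\xi_i|^{p_i},\qquad |\xi|^{p}+a(x)|\xi|^{\widetilde p},\qquad |\xi|^{p(x)},\qquad |\xi|^p+H_0(\xi).
\end{equation}
Here the exponents are larger than $1$ and otherwise unrelated, $a\ge0$ and $p(\cdot)$ are H\"older continuous on $\Ob$, and $H_0\geq0$ is any convex function.

The $\Cont^{1,\alpha}$ estimates are replaced by Proposition \ref{pr_slope}: the largest slope of a Lipschitz solution is already seen, up to a small error, by difference quotients of a fixed step. In particular, the gradient is continuous wherever the solution is differentiable.

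With the same tool we remove the assumption that the minimizer is $\Cont^1$ when $H=\No^p/p$ for a sufficiently smooth norm $\No$. Theorem \ref{th_reg} gives compactness in $\Cont^1(\Ob)$ of the solutions with bounded right hand side, although the curvatures of the unit sphere of $\No$ may vanish. It applies to every real analytic norm, and it yields the Brezis--Nirenberg theorem in its original form (Theorem \ref{th_app}).

\subsection{Earlier work}

For general integrands in several variables, the passage from weak to strong local minimizers is known when the second variation is strictly positive \cite{Tah,GM,CC}. In one variable convexity is enough, see \cite{Qui}. In our setting there is no second variation.

Gradient estimates for solutions close to an affine function were obtained in \cite{Sav,CF}, near slopes where the equation is uniformly elliptic. Interior Lipschitz bounds are known for nonsmooth uniformly convex integrands \cite{FF}, and for bounded minimizers of the first integrand in \eqref{eq_models} when $p_i\geq2$ \cite{BB2}. The global theory of the Finsler $p$-Laplacian assumes a uniformly elliptic norm \cite{Lie,AC}. Without that assumption, the results on continuity of the gradient that we know in the literature are interior and two-dimensional \cite{DS,BB1,LT,Kat}.

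Several of our arguments have classical ancestors. Comparing a minimizer with its translates comes from the Hilbert--Haar theory \cite[Chapter 1]{Giu}. We combine it with a De Giorgi iteration and with a halving of the step, which plays the role of the concave modulus of Ishii and Lions \cite{IL}. The penalization in Section \ref{sec_BN} is a selection principle in the spirit of \cite{BN,CL}. Lemma \ref{lm_prop} is an integral version of Bony's propagation of maxima \cite{Bon}, proved with weights reminiscent of \cite{Dav}. The way we deduce linearity from it is taken from \cite{CE}.

\medskip
Section \ref{sec_BN} contains the main theorem and Section \ref{sec_est} the estimates behind it. Section \ref{sec_reg} deals with regularity for norms, which is applied in Section \ref{sec_app}. The counterexample is in Section \ref{sec_ex}.

\subsection{Notation and preliminary remarks}

Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded $\Cont^{1,\alpha}$ domain with $\alpha\in(0,1]$. We write $\nu$ for the inner normal and $d(x)=\dist(x,\R^N\setminus\Omega)$, so that
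\begin{equation}\label{eq_d}
|d(x)-(x-z)\cdot\nu(z)|\le C|x-z|^{1+\alpha}\qquad\text{for }x\in\Ob,\ z\in\partial\Omega .
\end{equation}
Functions vanishing on $\partial\Omega$ are extended by zero. Those of class $\Cont^1(\Ob)$ form the space $\Cont^1_0(\Ob)$, and the Lipschitz ones with $|\nabla u|\le L$ form the set $X_L$. The norm of $L^s$ is $\n\cdot_s$, and $C,c$ are positive constants whose value may change.

The function $M\geq0$ is locally integrable on $[0,\infty)$, and $f$ is a Carath\'eodory function which is bounded on bounded sets. The integrand $H:\Ob\times\R^N\to[0,\infty)$ is convex in $\xi$. We assume that for every $L$, and for all $x,y\in\Ob$ and $|\xi|,|\eta|\le L$,
\begin{itemize}
\item[$(H_x)$] \quad $|H(x,\xi)-H(y,\xi)|\le C_L|x-y|^\alpha$,
\item[$(H_c)$] \quad $H(x,\xi)+H(x,\eta)-2H\big(x,\frac{\xi+\eta}2\big)\ge\omega(|\xi-\eta|)$, \quad where $\displaystyle\int_0^1|\log\omega(t)|\,dt<\infty$.
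\end{itemize}
Here $\omega=\omega_L$ is nondecreasing and positive for $t>0$. Making it smaller, we may suppose that it is continuous and that $\omega(t)\le\min\{t,1\}$. Every power is allowed, and so is $\exp(-t^{-\beta})$ with $\beta<1$.

A Lipschitz function $u$ is a \emph{$\Lambda$-minimizer} in an open set $D$ if
\begin{equation}\label{eq_Lmin}
\int_DH(x,\nabla u)\le\int_DH(x,\nabla u+\nabla\varphi)+\Lambda\n\varphi_1\qquad\text{for all }\varphi\in W^{1,1}_0(D).
\end{equation}
It is a \emph{$\Lambda$-minimizer within $X_L$} if $u\in X_L$ and \eqref{eq_Lmin} holds with $D=\Omega$ whenever $u+\varphi\in X_L$.

We will use two elementary facts.
\begin{itemize}
\item[(F1)] Let $u$ be Lipschitz and let $G$ be convex and continuous on $L^1$. If $t\mapsto(E+G)(u+t\varphi)$ has a local minimum at $0$ for every $\varphi\in\Cont_c^\infty(\Omega)$, then $u$ minimizes $E+G$ in $u+W^{1,1}_0(\Omega)$.
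\item[(F2)] Let $Y\geq0$ be nonincreasing, with $(s-t)Y(s)\le CT\,Y(t)^{1+\beta}$ for $T\le t<s\le2T$. If $Y(T)$ is small in terms of $C$ and $\beta>0$, then $Y(2T)=0$.
\end{itemize}
The second is Stampacchia's lemma. For the first, replace $H$ with $\inf_\eta\{H(x,\eta)+C|\xi-\eta|\}$, where $C$ is large. This integrand is convex and globally Lipschitz in $\xi$, lies below $H$, and equals $H$ for $|\xi|\le\n{\nabla u}_\infty+1$. For it the claim follows from convexity and density.

\section{\texorpdfstring{$\Cont^1$}{C1} minimizers are Sobolev minimizers}\label{sec_BN}

Our main result is the following.

\begin{theorem}\label{th_BN}
Assume $(H_x)$ and $(H_c)$. Let $u_0\in\Cont^1_0(\Ob)$ be a local minimizer of $J$ in $\Cont_0^1(\Ob)$, and suppose that
\begin{itemize}
\item[$(Q_M)$] \quad $M\geq m_0>0$ in a neighborhood of $E(u_0)$.
\end{itemize}
Then there exists $\eps>0$ such that $J(v)\ge J(u_0)$ for every $v\in W^{1,1}_0(\Omega)$ with $\n{v-u_0}_\infty\le\eps$.

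Suppose also that, for some $1<p<q<\infty$ with $q\le p^*=\frac{Np}{N-p}$ if $p<N$,
\begin{itemize}
\item[$(Q_f)$] \quad $H(x,\xi)\ge c|\xi|^p-C$ \quad and \quad $|f(x,s)|\le C(1+|s|^{q-1})$.
\end{itemize}
Then $J(v)\geq J(u_0)$ for every $v\in W^{1,p}_0(\Omega)$ with $\n{v-u_0}_q$ small. In particular, $u_0$ is a local minimizer in $W_0^{1,p}(\Omega)$.
\end{theorem}

\begin{remark}
Hypothesis $(Q_M)$ cannot be removed, by \cite[Theorem 2.1]{IM}. For the model Kirchhoff term of that paper, which is a power, it holds at every $u_0\ne0$. A boundary datum $g\in\Cont^{1,\alpha}(\Ob)$ is handled by passing to $H(x,\xi+\nabla g(x))$ and $f(x,s+g(x))$.\eor
\end{remark}

The integrands \eqref{eq_models} satisfy $(H_x)$, and $(H_c)$ with a power. Hence:

\begin{corollary}
Theorem \ref{th_BN} applies to all the integrands \eqref{eq_models}. In $(Q_f)$ one takes for $p$ the smallest value of $p_i$, respectively of $p(x)$, in the first and third case.
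\end{corollary}

The proof needs the following estimate, which is established in Section \ref{sec_est}.

\begin{proposition}\label{pr_stab}
Let $u_0\in\Cont_0^1(\Ob)$, $L\ge\n{\nabla u_0}_\infty+2$ and $\Lambda,\delta>0$. There exists $\eps>0$ such that every $\Lambda$-minimizer $u$ within $X_L$ with $\n{u-u_0}_\infty\le\eps$ satisfies $\n{\nabla u-\nabla u_0}_\infty\le\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_BN}]
Let $M\ge m_0$ on $I=\{t\geq0:|t-E(u_0)|\le\eta\}$. Let $C_0>0$ bound $|f|$ for $|s|\le\n{u_0}_\infty+1$, and put $\Lambda=C_0/m_0$. Take $\varphi\in\Cont^\infty_c(\Omega)$ and $t$ small. If $E(u_0+t\varphi)<E(u_0)$, then $J(u_0+t\varphi)\ge J(u_0)$ gives
$m_0\big(E(u_0)-E(u_0+t\varphi)\big)\le C_0\n{t\varphi}_1$. By (F1), $u_0$ is a $\Lambda$-minimizer in $\Omega$.

In both parts of the theorem we may suppose $E(v)\le E(u_0)+\eta$. Otherwise $\widehat M(E(v))\ge\widehat M(E(u_0))+m_0\eta$, while $\int F(x,v)$ is close to $\int F(x,u_0)$. We also take $\eps\le1$ with $\Lambda\eps|\Omega|\le\eta$, so that $E(w)\geq E(u_0)-\eta$ whenever $\n{w-u_0}_\infty\le\eps$.

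\medskip\noindent{\bf Step 1: the $L^\infty$ norm.}
Let $\n{v-u_0}_\infty\le\eps$ and $L=\n{\nabla u_0}_\infty+2$. Let $w$ minimize the convex functional
$$E(w)+2\Lambda\n{w-v}_1\qquad\text{in }X_L .$$
By the triangle inequality, $w$ is a $2\Lambda$-minimizer within $X_L$. Put $g=(w-u_0-\eps)^+$. Then $w-g\in X_L$, $|w-g-v|=|w-v|-g$, and
$$E(w-g)-E(w)=E(u_0)-E(u_0+g)\le\Lambda\n g_1 .$$
So minimality forces $g=0$. The same argument from below gives $\n{w-u_0}_\infty\le\eps$.

By Proposition \ref{pr_stab}, $\n{\nabla w-\nabla u_0}_\infty\to0$ as $\eps\to0$, uniformly in $v$. For small $\eps$ this has two consequences. First, the gradient constraint is not active, so (F1) gives
$$E(w)+2\Lambda\n{w-v}_1\le E(v).$$
Second, $J(w)\ge J(u_0)$. Indeed, truncation and mollification approximate $w-u_0$ uniformly by functions in $\Cont_c^\infty(\Omega)$ with no larger $W^{1,\infty}$ norm, whose gradients converge almost everywhere. Since $[E(w),E(v)]\subset I$, we conclude that
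$$J(v)-J(u_0)\geq J(v)-J(w)\ge(2m_0\Lambda-C_0)\n{v-w}_1\ge0 .$$

\medskip\noindent{\bf Step 2: the $L^q$ norm.}
Fix $\eps$ as in Step 1. For $t\in[\eps/2,\eps]$ put
$$A_t=\{|v-u_0|>t\},\qquad g_t=(|v-u_0|-t)^+\operatorname{sgn}(v-u_0),\qquad v_t=v-g_t .$$
Then $J(v_t)\geq J(u_0)$, and $|F(x,v)-F(x,v_t)|\le m_0C_1(|g_t|+|g_t|^q)$ for a fixed $C_1$. So it is enough to find one $t$ such that
\begin{equation}\label{eq_goodt}
E(v)-E(v_t)\ge C_1\big(\n{g_t}_1+\n{g_t}_q^q\big).
\end{equation}
Suppose there is none. The left hand side equals $\int_{A_t}[H(x,\nabla v)-H(x,\nabla u_0)]$, which is at least $c\n{\nabla g_t}_p^p-C|A_t|$. By the Sobolev inequality,
$$\n{g_t}_1\le C|A_t|^{1/N}\big(|A_t|+\n{\nabla g_t}_p^p\big),\qquad
\n{g_t}_q^q\le C\n{v-u_0}_q^{q-p}\n{\nabla g_t}_p^p .$$
If $\n{v-u_0}_q$ is small, so is $|A_{\eps/2}|$, and we obtain $\n{\nabla g_t}_p^p\le C|A_t|$. Hence
$(s-t)|A_s|\le\n{g_t}_1\le C|A_t|^{1+1/N}$ for $t<s$. By (F2), $g_\eps=0$. But then \eqref{eq_goodt} holds for $t=\eps$, a contradiction.
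\end{proof}

\section{A-priori estimates without ellipticity}\label{sec_est}

In this section we assume only $(H_x)$ and $(H_c)$. The constants, and the function $\vartheta$ below, depend on $N,\alpha,\Lambda,L$, on an upper bound for $H$ and the data in $(H_x)$, $(H_c)$ for $|\xi|\le L+4$, and, in statements involving the boundary, on $\Omega$.

\begin{proposition}\label{pr_slope}
There exist $h_0>0$ and a function $\vartheta$, with $\vartheta(h)\to0$ as $h\to0$, such that the following holds for $h\le h_0$, $\rho\le1$ and $|\nabla u|\le L$.
\begin{itemize}
\item[(i)] If $u$ is a $\Lambda$-minimizer in $B_\rho(x_0)$ and $|e|=1$, then
$$\esssup_{B_{\rho/2}(x_0)}\partial_eu\le\sup_{x\in B_{3\rho/4}(x_0)}\frac{u(x+h\rho e)-u(x)}{h\rho}+\vartheta(h).$$
\item[(ii)] If $u\in X_L$ is a $\Lambda$-minimizer in $\Omega$ and $x_0\in\partial\Omega$, then
$$\sup_{B_{\rho/2}(x_0)\cap\{0<d\le h\rho\}}\frac ud\le\sup_{B_\rho(x_0)\cap\{d=h\rho\}}\frac ud+\vartheta(h).$$
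\end{itemize}
If $\omega$ is a power near $0$, then $\vartheta(h)\le Ch^\theta$ for some $\theta>0$.
\end{proposition}

Lower bounds follow by considering $-u$ and $H(x,-\xi)$.

\begin{corollary}\label{co_flat}
For every $\delta>0$ there exists $\eps>0$ with the following property. Let $u$ be a $\Lambda$-minimizer in $\Omega$ with $|\nabla u|\le L$. Let $\rho\le\eps$, and let $l$ be affine with $|u-l|\le\eps\rho$ in $\Omega\cap B_\rho(x_0)$. Suppose that either
\begin{itemize}
\item[(a)] $B_\rho(x_0)\subset\Omega$, or
\item[(b)] $u\in X_L$, $x_0\in\partial\Omega$ and $l(x)=k(x-x_0)\cdot\nu(x_0)$ with $|k|\le L$.
\end{itemize}
Then $|\nabla u-\nabla l|\le\delta$ almost everywhere in $\Omega\cap B_{\rho/4}(x_0)$.

In particular, $\nabla u$ has an essential limit at every point of $\Omega$ where $u$ is differentiable.
\end{corollary}

We put $a=\alpha/3$ and define $\gamma(h)>0$ by
$$\gamma(h)^N\,\omega(\gamma(h))=h^{a/2}.$$
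Then $\gamma(h)\to0$ as $h\to0$, and $\gamma(h)^N\ge h^{a/2}$. The number of $j\geq0$ with $\gamma(2^{-j}h)>t$ is at most $C(1+|\log(t^N\omega(t))|)$. Therefore
\begin{equation}\label{eq_sum}
\sum_{j\ge0}\gamma(2^{-j}h)\le C\int_0^{\gamma(h)}\big(1+|\log(t^N\omega(t))|\big)\,dt\longrightarrow0\qquad\text{as }h\to0 .
\end{equation}
The function $\vartheta$ will be a multiple of this sum. If $\omega$ is a power, so are $\gamma$ and $\vartheta$.

\begin{lemma}\label{lm_thin}
Let $C_0\geq1$, and let $g\ge0$ be $C_0$-Lipschitz on $\R^N$ with $|\{g>0\}|\le C_0$. Suppose that every point is within distance $2h$ of a zero of $g$, and that
\begin{equation}\label{eq_thin}
\int_{\{g>t\}}\omega\big(\tfrac12|\nabla g|\big)\le C_0h^a\,|\{g>t\}|\qquad\text{for all }t\ge0 .
\end{equation}
Then $g\le Ch\gamma(h)$ if $h$ is small. Both $C$ and the smallness depend only on $N,a,C_0,\omega$.
\end{lemma}

\begin{proof}
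Put $\gamma=\gamma(h)$, $s=16\gamma h$ and $\Sigma_t=\{g>t,\ |\nabla g|\ge2\gamma\}$. Let $g(x)>t+s$ and $g(y)=0$ with $|x-y|\le2h$. Translate the segment $[x,y]$ orthogonally by at most $s/(4C_0)$. Along each translate, $(g-t)^+$ varies by at least $s/2=8\gamma h$, and the points outside $\Sigma_t$ account for at most $4\gamma h$. So almost every translate meets $\Sigma_t$ in a set of length at least $4\gamma h/C_0$, and
$$|\Sigma_t\cap B_{3h}(x)|\ge c(\gamma h)^N.$$
We integrate over $x\in\{g>t+s\}$ and use \eqref{eq_thin}:
$$|\{g>t+s\}|\le C\gamma^{-N}|\Sigma_t|\le\frac{Ch^a}{\gamma^N\omega(\gamma)}|\{g>t\}|=Ch^{a/2}|\{g>t\}| .$$
Fix an integer $m>1+2N/a$. Then $|\{g>ms\}|\le Ch^{ma/2}$. If $g$ exceeded $(m+1)s$ somewhere, this set would contain a ball of radius $s/C_0$, whose measure is at least $ch^{N+a/2}$. This is impossible for small $h$.
\end{proof}

To verify \eqref{eq_thin} we will use the inequality
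\begin{equation}\label{eq_om}
\omega\big(\tfrac12(s+t)\big)\le\omega(s)+\omega(t)\le\omega(s)+t .
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr_slope}]
Replacing $u$ with $u(x_0+\rho x)/\rho$ does not worsen any constant, including the one in \eqref{eq_d}. So we take $x_0=0$ and $\rho=1$, and write $h_j=2^{-j}h$.

\medskip\noindent{\bf Step A: halving the increment.}
Let $u$ be a $\Lambda$-minimizer in $D$, where $D$ is $B_1$ or the original domain $\Omega$. Let $k\in\R$ and $\psi\ge0$ with $|\nabla\psi|\le h^a$. Let $g\geq0$ be a Lipschitz function on $\R^N$ such that, whenever $g(x)>0$, the points $x$ and $x+he$ lie in $D$ and
$$g(x)=u(x+he)-u(x)-kh-\psi(x),\qquad u(x+2he)-u(x)\le2kh .$$
We claim that $g\le Ch\gamma(h)$.

The numbers $g(x)$ and $g(x+he)$ cannot both be positive, since adding them would give $u(x+2he)-u(x)>2kh$. So every point is within distance $h$ of a zero of $g$, and $g\le Ch$. Moreover, the sets $S=\{g>t\}$ and $S+he$ are disjoint. With $\varphi=(g-t)^+$ we use the competitor
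$$\widetilde u(x)=u(x)+\tfrac12\varphi(x)-\tfrac12\varphi(x-he).$$
For $x\in S$ put $\xi=\nabla u(x)$ and $\eta=\nabla u(x+he)$. Then
$$\nabla\widetilde u(x)=\tfrac12\big(\xi+\eta-\nabla\psi(x)\big),\qquad\nabla\widetilde u(x+he)=\tfrac12\big(\xi+\eta+\nabla\psi(x)\big).$$
By \eqref{eq_Lmin}, $(H_x)$ and the local Lipschitz continuity of $H$ in $\xi$,
$$\int_S\omega(|\xi-\eta|)\le\int_S\Big[H(x,\xi)+H(x,\eta)-2H\big(x,\tfrac{\xi+\eta}2\big)\Big]\le Ch^a|S| .$$
Since $|\nabla g|\le|\xi-\eta|+h^a$ on $S$, \eqref{eq_om} gives \eqref{eq_thin}, and Lemma \ref{lm_thin} proves the claim.

\medskip\noindent{\bf Proof of (i).}
Let $r_0=3/4$ and $r_{j+1}=r_j-2Lh_{j+1}^{1-a}$. If $h_0$ is small, all $r_j$ exceed $1/2$. Put
$$k_j=\sup_{x\in B_{r_j}}\frac{u(x+h_je)-u(x)}{h_j}\in[-L,L].$$
We apply Step A with increment $h_{j+1}$, $k=k_j$ and $\psi=h_{j+1}^a(|x|-r_{j+1})^+$. For $g$ we take the positive part of $u(x+h_{j+1}e)-u(x)-k_jh_{j+1}-\psi(x)$ in $B_{r_j}$. It vanishes on $\partial B_{r_j}$ and is extended by zero. We obtain $k_{j+1}\le k_j+C\gamma(h_{j+1})$, and (i) follows from \eqref{eq_sum}.

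\medskip\noindent{\bf Step B: halving the distance to the boundary.}
Let $u$ be a $\Lambda$-minimizer within $X_L$, and let $|k|\le L-1$, $z\in\partial\Omega$ and $r=h^{1-a}$. We claim that
\begin{equation}\label{eq_B}
u\le kd\ \text{ on }\ \overline B_r(z)\cap\{d=h\}\quad\Longrightarrow\quad u\le kd+Ch\gamma(h)\ \text{ in }\ \Omega\cap B_h(z).
\end{equation}
Put $\xi=k\nu(z)$, $D=B_r(z)\cap\{0<d<h\}$ and
$$b(x)=\xi\cdot(x-z)+C_1h^{1+a}+C_1h^a|x-z| .$$
Since $r^{1+\alpha}\le h^{1+a}$, \eqref{eq_d} gives $b\ge kd+C_1h^a|x-z|$ in $\overline D$ when $C_1$ is large. Also $u-kd\le2Lh$ in $\overline D$. Hence $u\le b$ on $\partial D$ if $C_1\geq2L$. Let $g=(u-b)^+$ in $D$, extended by zero, and let $S=\{g>t\}$. Again every point is within distance $h$ of a zero of $g$.

We have $|\nabla b-\xi|\le C_1h^a$. So for small $h$ the competitor $u-\frac12(g-t)^+$, whose gradient on $S$ is $\frac12(\nabla u+\nabla b)$, lies in $X_L$. As $r^\alpha\le h^a$, minimality yields
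$$\int_SH(z,\nabla u)\le\int_SH\big(z,\tfrac{\nabla u+\xi}2\big)+Ch^a|S| ,$$
and then $(H_c)$ yields
$$\int_S\omega(|\nabla u-\xi|)\le\int_S\big[H(z,\xi)-H(z,\nabla u)\big]+Ch^a|S| .$$
Since $\int\nabla(g-t)^+=0$, the mean of $\nabla u$ over $S$ is $\xi+O(h^a)$. By Jensen's inequality the right hand side is at most $Ch^a|S|$. So \eqref{eq_thin} holds and $g\le Ch\gamma(h)$. In $\Omega\cap B_h(z)$ we have $b\le kd+Ch^{1+a}$, and $h^a\le\gamma(h)$. This proves \eqref{eq_B}.

\medskip\noindent{\bf Proof of (ii).}
We regard $u$ as a $\Lambda$-minimizer within $X_{L+2}$. Let $r_0=1$ and $r_{j+1}=r_j-2h_j^{1-a}$, and suppose $u\le k_jd$ on $B_{r_j}\cap\{d=h_j\}$. Take $x\in B_{r_{j+1}}$ with $h_{j+1}\le d(x)<h_j$, and apply \eqref{eq_B} at a boundary point nearest to $x$. We get $u(x)\le k_{j+1}d(x)$ with $k_{j+1}=k_j+C\gamma(h_j)$. We start with $k_0$ equal to the supremum on the right of (ii). For small $h_0$ we have $|k_j|\le L+1$ and $r_j>1/2$ throughout, and (ii) follows.
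\end{proof}

\begin{proof}[Proof of Corollary \ref{co_flat}]
In case (a), Proposition \ref{pr_slope}(i) gives $\partial_e(u-l)\le2\eps/h+\vartheta(h)$ in $B_{\rho/2}(x_0)$ for every $e$. We choose first $h$ and then $\eps$.

In case (b), let $\eps_1$ be the number found in case (a) for $\delta/2$. By \eqref{eq_d} and Proposition \ref{pr_slope}(ii),
$$|u-kd|\le\Big(\frac{\eps+C\rho^\alpha}h+\vartheta(h)\Big)d\le\frac{\eps_1}4\,d\qquad\text{in }\Omega\cap B_{\rho/2}(x_0),$$
if $h$ and then $\eps$ are small. Let $x\in\Omega\cap B_{\rho/4}(x_0)$ and let $z$ be a nearest boundary point. For $y\in B_{d(x)}(x)$, \eqref{eq_d} gives
$$|u(y)-k(y-z)\cdot\nu(z)|\le\tfrac12\eps_1d(x)+Cd(x)^{1+\alpha}\le\eps_1d(x).$$
By case (a), $|\nabla u-k\nu(z)|\le\delta/2$ near $x$. Finally, $|k||\nu(z)-\nu(x_0)|\le C\rho^\alpha\le\delta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_stab}]
We first show that the constraint is not active. Let $L_0=\n{\nabla u_0}_\infty$. Fix $h\le h_0$ with $\vartheta(h)\le1/4$, and take $\eps\le h/4$. Then $|u|\le(L_0+\frac14)d$ on $\{d\ge h\}$. Iterating \eqref{eq_B} along the whole boundary, for $u$ and $-u$, we get $|u|\le(L_0+\frac12)d$ in $\Omega$.

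Consequently, for $k\ge L_0+\frac12$ the function $g(x)=(u(x+h_je)-u(x)-kh_j)^+$ vanishes unless $x$ and $x+h_je$ both lie in $\Omega$. So we can use Step A with $\psi=0$. In this case the competitor $\widetilde u$ lies in $X_L$, because its gradient is an average of gradients of $u$. The difference quotients of step $h$ are at most $L_0+\frac12$ on $\R^N$, and iterating Step A gives $|\nabla u|\le L_0+1<L$. By (F1), $u$ is a $\Lambda$-minimizer in $\Omega$.

Now every $x_0\in\Ob$ is the center of a ball $B_\rho(x_0)$ in which $\nabla u_0$ oscillates by at most $\delta/2$, and in which $u_0$ is as flat as we wish with respect to its tangent plane at $x_0$. If $x_0\in\partial\Omega$, this plane has the form required in (b). We cover $\Ob$ with finitely many of the balls $B_{\rho/4}(x_0)$. For $\eps$ small, Corollary \ref{co_flat}, with $\delta/2$, applies to $u$ in each of them.
\end{proof}

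\section{Regularity and compactness for degenerate norms}\label{sec_reg}

In this section $\No$ is a norm on $\R^N$, $\No^*$ is its dual norm, $1<p<\infty$ and $H=\No^p/p$.

\begin{theorem}\label{th_reg}
Suppose that
\begin{itemize}
\item[$(N_0)$] $H\in\Cont^2(\R^N\setminus\{0\})$, and $(H_c)$ holds with $\omega$ equal to a multiple of a power near $0$,
\end{itemize}
and that one of the following two conditions holds:
\begin{itemize}
\item[$(N_1)$] $H\in\Cont^4(\R^N\setminus\{0\})$,
\item[$(N_2)$] for every $\xi\ne0$, \ $D^2H(\eta)\ge(1-o(1))D^2H(\xi)$ as $\eta\to\xi$.
\end{itemize}
Then, for every $\Lambda>0$, the weak solutions $u\in W_0^{1,p}(\Omega)$ of
\begin{equation}\label{eq_g}
-\dv DH(\nabla u)=g,\qquad\n g_\infty\le\Lambda,
\end{equation}
form a compact subset of $\Cont^1(\Ob)$.
\end{theorem}

\begin{remark}\label{rm_norms}
The matrix $D^2H$ is allowed to have a kernel. The convexity condition in $(N_0)$ holds when $\No$ has a modulus of convexity of power type. Two families of examples follow.

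A norm which is real analytic away from $0$ has no segments in its unit sphere. By the \L ojasiewicz inequality its modulus is of power type, so $(N_0)$ and $(N_1)$ hold.

The norms $\No(\xi)=(\sum_k|b_k\cdot\xi|^s)^{1/s}$, with $s\geq2$ and finitely many $b_k$ spanning $\R^N$, satisfy $(N_0)$ by Clarkson's inequality. They also satisfy $(N_2)$. Indeed, for $\No(\eta)=1$ the Hessian form of $H$ is $(s-1)Q_\eta+(p-s)l_\eta^2$, where
$$Q_\eta(\zeta)=\sum|b_k\cdot\eta|^{s-2}(b_k\cdot\zeta)^2,\qquad l_\eta(\zeta)=\sum|b_k\cdot\eta|^{s-2}(b_k\cdot\eta)(b_k\cdot\zeta).$$
It is comparable with $Q_\eta$, since $l_\eta^2\le Q_\eta$. As $\eta\to\xi$ we have $Q_\eta\ge(1-o(1))Q_\xi$ and $|l_\eta-l_\xi|\le o(1)Q_\eta^{1/2}$, as one sees by treating separately the indices with $b_k\cdot\xi=0$. These facts and homogeneity give $(N_2)$.\eor
\end{remark}

We will prove that all blow-ups of $u$ are linear. The main step is the following lemma.

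\begin{lemma}\label{lm_prop}
Under the hypotheses of Theorem \ref{th_reg}, let $U$ be a Lipschitz weak solution of $\dv DH(\nabla U)=0$ in $\R^N$ with $U(0)=0$. Suppose that the closed convex hull of the essential range of $\nabla U$ on $B_\rho$ is the same set $K$ for all $\rho>0$. Let $\xi\ne0$ be the unique farthest point of $K$ from some point $\zeta\neq\xi$. Then
$$U(y)=\xi\cdot y\qquad\text{for every $y$ in the range of }A_0=D^2H(\xi).$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the range of $A_0$. Suppose that $U(y)\ne\xi\cdot y$ for some $y=\Pi y$. Then there are $\eta\in(0,\frac18)$ and $r>0$ such that
\begin{equation}\label{eq_gap}
|x-\Pi x|^2+(U(x)-\xi\cdot x)^2\ge4\eta\qquad\text{whenever }|\Pi(x-y)|\le r .
\end{equation}
Choose $\tau>0$ with $\tau|y|^2<\eta/2$ and put
$$\psi(x)=\tau|\Pi(x-y)|^2+|x-\Pi x|^2 .$$
Fix $\rho\le1$ such that $\psi+(U-\xi\cdot x)^2<\eta/2$ in $B_{2\rho}$, and $R\geq3$ such that $\psi\ge1$ outside $B_{R-1}$.

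\medskip\noindent{\bf Step 1: smooth approximation.}
Let $\phi_n$ be standard even mollifiers and $H_n=H*\phi_n+\frac1n(1+|\cdot|^2)^{p/2}\geq H$. Let $u_n$ minimize $\int_BH_n(\nabla w)$ on $B=B_{R+2}$, with boundary values $U*\phi_n$. These satisfy the bounded slope condition, so $u_n$ is Lipschitz, and smooth in $B$ \cite{Giu}. The $u_n$ are uniformly bounded by the maximum principle.

They are also locally uniformly Lipschitz. Let $\bar x$ maximize $\dist(x,\partial B)|\nabla u_n(x)|$, and put $\lambda=|\nabla u_n(\bar x)|$ and $s=\frac12\dist(\bar x,\partial B)$. We must bound $\lambda s$, and may suppose $\lambda\ge1$. The function $u_n(\bar x+sx)/(\lambda s)$ is $2$-Lipschitz in $B_1$ and is a minimizer for $\lambda^{-p}H_n(\lambda\,\cdot)$. These integrands are locally bounded and satisfy $(H_c)$, uniformly in $n$ and $\lambda\geq1$. So Proposition \ref{pr_slope}(i) gives $1\le C/(\lambda sh)+\vartheta(h)$, and $\lambda s\le C$.

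Since $\limsup\int_BH(\nabla u_n)\le\int_BH(\nabla U)$, strict convexity shows that $u_n\to U$ locally uniformly in $B$. Then Proposition \ref{pr_slope}(i) gives $\limsup_n\max_{\overline B_R}\partial_eu_n\le\max_{\chi\in K}\chi\cdot e$ for all $e$. In other words, $\dist(\nabla u_n,K)\to0$ uniformly on $\overline B_R$.

Put $m_n=\max_{\overline B_R}|\nabla u_n-\zeta|^2$ and
$$w=m_n-|\nabla u_n-\zeta|^2\ge0 .$$
The essential supremum of $|\nabla U-\zeta|$ on every ball centered at $0$ is $|\xi-\zeta|$. By lower semicontinuity, $m_n\to|\xi-\zeta|^2>0$ and there are $x_n\to0$ with $w(x_n)\to0$. We put $\delta=w(x_n)+1/n$ and $\ell=\log(1/\delta)$. From now on we often omit the index $n$.

\medskip\noindent{\bf Step 2: a density estimate.}
We claim that the set $Z=\{w<3\delta\}\cap B_\rho(x_n)$ satisfies
\begin{equation}\label{eq_dens}
|Z|\ge c\,\delta^\kappa
\end{equation}
for large $n$, with $c,\kappa>0$ independent of $n$. Let $e$ be the direction of $\nabla u_n(x_n)-\zeta$. The function $\partial_eu_n-\zeta\cdot e$ is at least $\sqrt{m_n-\delta}$ at $x_n$, and at most $\sqrt{m_n-3\delta}$ in $B_\rho(x_n)\setminus Z$. Take $h=\delta^{2/\theta}$ and $s=\delta^2h\rho$. A difference quotient of step $h\rho$ differs by at most $C\delta^2$ from its mean over a ball of radius $s$. Hence Pro\-po\-si\-tion \ref{pr_slope}(i) gives
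$$\sqrt{m_n-\delta}\le\sqrt{m_n-3\delta}+Cs^{-N}|Z|+C\delta^2,$$
and \eqref{eq_dens} follows.

\medskip\noindent{\bf Step 3: a weight.}
Let $A=D^2H_n(\nabla u_n)$ and $T=\tr(D^2u_n\,A\,D^2u_n)\geq0$. In $B_R$ define
$$v=-\frac{\log(w+\delta)}\ell\le1,\qquad\Psi=\psi+(u_n-\xi\cdot x)^2,\qquad G=v-\Psi-\frac12 .$$
The set $\{G>0\}$ is contained in $B_{R-1}$, and on it $w+\delta<\delta^{1/2}$. As $\xi$ is the unique farthest point,
\begin{equation}\label{eq_unif}
\nabla u_n\to\xi,\quad A\to A_0,\quad\nabla\Psi-\nabla\psi\to0\qquad\text{uniformly on }\{G>0\}.
\end{equation}
Let $\av\cdot$ be the mean with respect to the measure $(G^+)^{k-1}dx$, where $k=b\ell$ and $b\geq1$ is a constant. For large $n$ we have $G\ge\frac12-\eta$ on $Z$. By \eqref{eq_dens},
$$\av{\mathbf 1_{\{G<1/2-2\eta\}}}\le Ce^{\kappa\ell}\Big(\frac{1-4\eta}{1-2\eta}\Big)^{b\ell-1},$$
and we fix $b$ so large that this tends to $0$. Where $G\ge\frac12-2\eta$ we have $\Psi\le2\eta$. There \eqref{eq_gap} gives $|\Pi(x-y)|>r$, and so $A_0\nabla\psi\cdot\nabla\psi\ge c$. By \eqref{eq_unif},
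\begin{equation}\label{eq_lower}
\liminf_{n\to\infty}\av{G\,A\nabla\Psi\cdot\nabla\Psi}>0 .
\end{equation}

\medskip\noindent{\bf Step 4: the energy estimate.}
Differentiating the equation for $u_n$ we find $\dv(A\nabla w)=-2T$, and hence
$$\dv(A\nabla v)=\ell\,A\nabla v\cdot\nabla v+\frac{2T}{\ell(w+\delta)} .$$
We test with $(G^+)^k$. Since $\ell^2(w+\delta)\le2$ on $\{G>0\}$ for large $n$, we get
\begin{equation}\label{eq_S}
S_n:=\av{A\nabla G\cdot\nabla G}+\av{G\,A\nabla v\cdot\nabla v}+\av{GT}\le-b\av{A\nabla\Psi\cdot\nabla G}.
\end{equation}
We show that the right hand side is at most $o(1)(1+S_n)$. By \eqref{eq_unif} and the Cauchy--Schwarz inequality we may replace $\Psi$ with $\psi$. For a smooth vector field $X$, integration by parts gives
\begin{equation}\label{eq_ibp}
\av{X\cdot\nabla G}=-k^{-1}\av{G\dv X},\qquad\text{where }k\to\infty .
\end{equation}

Under $(N_1)$ we take $X=A\nabla\psi$ and use an inequality of Oleinik \cite{OR}, whose proof we recall. At a given point write $D^2u_n=\sum\mu_i\,e_i\otimes e_i$ with orthonormal $e_i$. The functions $a_i=D^2H_n(\cdot)\,e_i\cdot e_i$ are nonnegative and uniformly $\Cont^2$ near $\xi$, so $|Da_i|\le C\sqrt{a_i}$ in a smaller neighborhood. By the symmetry of $D^3H_n$,
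$$|\dv A|=\Big|\sum\mu_i\,Da_i(\nabla u_n)\Big|\le C\sum|\mu_i|\sqrt{Ae_i\cdot e_i}\le C\sqrt T\qquad\text{on }\{G>0\}.$$
Thus $|\dv X|\le C(1+T)$, and \eqref{eq_ibp} gives the desired bound.

Under $(N_2)$ we take $X=A_0Y$ with $Y=\nabla\psi$, so that $\av{X\cdot\nabla G}\to0$. On $\{G>0\}$ we have $A\ge(1-o(1))A_0$, and therefore
$$A^{-1}X\cdot X=\sup_{\chi\in\R^N}\,(2A_0Y\cdot\chi-A\chi\cdot\chi)\le(1+o(1))\,A_0Y\cdot Y .$$
It follows that, uniformly on this set,
$$|A^{-1/2}(AY-X)|^2=AY\cdot Y-2A_0Y\cdot Y+A^{-1}X\cdot X\le o(1).$$
Hence $|\av{(AY-X)\cdot\nabla G}|\le o(1)S_n^{1/2}$, which gives the bound again.

In both cases \eqref{eq_S} implies $S_n\to0$. But $\nabla\Psi=\nabla v-\nabla G$ and $G\le1$, so $\av{G\,A\nabla\Psi\cdot\nabla\Psi}\le2S_n$. This contradicts \eqref{eq_lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_reg}]
{\bf Step 1: a Lipschitz bound.}
For large $\lambda$, let $w$ minimize $E(w)-\lambda^{1-p}\int gw$ in $X_2$. It is a $1$-minimizer within $X_2$, and $E(w)\le C\lambda^{1-p}$. Hence $\n w_\infty\to0$ as $\lambda\to\infty$, uniformly in $g$. By Proposition \ref{pr_stab} with $u_0=0$, we can fix $\lambda$ such that $|\nabla w|\le1$. Then $\lambda w$ solves \eqref{eq_g}. By uniqueness $u=\lambda w\in X_\lambda$, and $u$ is a $\Lambda$-minimizer.

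Fix $x_0\in\Ob$. Along some sequence $r_j\to0$, the functions $u_j(x)=(u(x_0+r_jx)-u(x_0))/r_j$ converge locally uniformly to a Lipschitz function $U$. They are $\Lambda r_j$-minimizers. By lower semicontinuity and the usual cut-off of competitors, $U$ is a local minimizer. So $\dv DH(\nabla U)=0$, in $\R^N$ if $x_0\in\Omega$ and in $\{x\cdot\nu(x_0)>0\}$ if $x_0\in\partial\Omega$.

\medskip\noindent{\bf Step 2: interior points.}
Let $K$ be the intersection, over $r>0$, of the closed convex hulls of the essential range of $\nabla u$ on $B_r(x_0)$. Then $\nabla U\in K$ almost everywhere. Apply Proposition \ref{pr_slope}(i) to $u_j$, and let first $j\to\infty$ and then $h\to0$. This gives $\max_{\chi\in K}\chi\cdot e\le\esssup_{B_\rho}\partial_eU$ for all $e$ and $\rho$. So $U$ and $K$ are as in Lemma \ref{lm_prop}. We show that $K$ is a point.

We may suppose $\mu=\max_K\No>0$. Choose $e$ with $\No^*(e)=1$ and $\max_{\chi\in K}\chi\cdot e=\mu$. For large $t$, let $\xi_t$ be a farthest point of $K$ from $-te$. It is the unique farthest point from $-2te-\xi_t$. Along a sequence $t\to\infty$ we have $\xi_t\to\xi\in K$ with $\xi\cdot e=\mu$, so $\No(\xi)=\mu$. By homogeneity, the range of $D^2H(\xi_t)$ contains $D^2H(\xi_t)\xi_t=(p-1)DH(\xi_t)$. We apply Lemma \ref{lm_prop} to $\xi_t$ and pass to the limit. With $\sigma=D\No(\xi)$ we obtain
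$$U(s\sigma)=s\,\xi\cdot\sigma=\mu s\qquad\text{for all }s\in\R .$$
Now $|U(x)-U(y)|\le\mu\No^*(x-y)$ for all $x,y$, and hence
$$\mu\big(s-\No^*(s\sigma-x)\big)\le U(x)\le\mu\big(\No^*(s\sigma+x)-s\big).$$
Since $\No$ is strictly convex, $\No^*$ is $\Cont^1$ away from $0$, with $\No^*(\sigma)=1$ and $D\No^*(\sigma)=\xi/\mu$. Letting $s\to+\infty$ we find $U(x)=\xi\cdot x$. Thus $K=\{\xi\}$, which means that $\nabla u$ has an essential limit at $x_0$.

\medskip\noindent{\bf Step 3: boundary points.}
Let $\nu=\nu(x_0)$ and $\sigma=D\No(\nu)/\No(\nu)$, so that $\sigma\cdot\nu=1=\No(\nu)\No^*(\sigma)$. We write $x=x'+s\sigma$, where $s=x\cdot\nu$ and $x'\perp\nu$. Let $k^-$ and $k^+$ be the lower and upper limits of $u/d$ at $x_0$. Then $k^-s\le U\le k^+s$ for $s>0$. Moreover, Proposition \ref{pr_slope}(ii), used as (i) was used in Step 2, gives
\begin{equation}\label{eq_kpm}
\inf_{B_\rho\cap\{s>0\}}\frac Us=k^-,\qquad\sup_{B_\rho\cap\{s>0\}}\frac Us=k^+\qquad\text{for every }\rho>0 .
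\end{equation}

We claim that if $k^+\ne0$, then $U(t\sigma)=k^+t$ for all $t>0$. Otherwise $k^+s-U\ge c>0$ on some ball $\overline B_{2r}(t\sigma)\subset\{s>0\}$. For $y'\perp\nu$ with $|y'|\le r$, put
$$Q(x)=\frac{(s-t)^2}{t^2}+\frac{4|x'-y'|^2}{r^2},\qquad D=\{Q<1\}\setminus\overline B_r(y'+t\sigma),\qquad b=e^{-\beta Q}-e^{-\beta}.$$
On $\overline D$ we have $s\neq t$, so $\sigma\cdot\nabla Q\ne0$. Since $\sigma$ lies in the range of $A_0=D^2H(k^+\nu)$, it follows that $A_0\nabla Q\cdot\nabla Q>0$ there. Hence $\tr(A_0D^2b)>0$ on $\overline D$ for large $\beta$. By the continuity of $D^2H$, the function $k^+s-\tau b$ is a supersolution in $D$ for small $\tau>0$, and it lies above $U$ on $\partial D$. The numbers $\beta,\tau$ do not depend on $y'$. By comparison,
$$U(y'+s\sigma)\le(k^+-c)s\qquad\text{for $|y'|\le r$ and small $s>0$},$$
which contradicts \eqref{eq_kpm}. This proves the claim. Applying it to $-u$, we get the same for $k^-$.

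Suppose now that $k^-<k^+$. By the claim one of them is zero, and after a change of sign $k^-=0<k^+$. Then $U\ge0$ and $U(\sigma)>0$. For small $y'\perp\nu$ put $y=y'+\sigma$ and
$$b(x)=\int_{\No^*(x-y)}^{\No^*(\sigma)}t^{-\frac{N-1}{p-1}}\,dt .$$
The field $DH(\nabla b)=-(x-y)/\No^*(x-y)^N$ is divergence free away from $y$. The set $\{b>0\}$ lies in $\{s>0\}$, because there $1-s=(y-x)\cdot\nu<\No^*(\sigma)\No(\nu)=1$. We compare $U$ with a small multiple of $b$ on this set, with a small fixed ball around $y$ removed. This gives $U(y'+s\sigma)\ge cs$ for small $y'$ and $s>0$, again contradicting \eqref{eq_kpm}.

Hence $k^-=k^+$ and $U=k^+x\cdot\nu$ in the half-space. By Corollary \ref{co_flat}(b), $\nabla u$ has an essential limit at $x_0$.

\medskip\noindent{\bf Step 4: compactness.}
We have shown that $u\in\Cont^1(\Ob)$. Let $u_n\in X_\lambda$ be solutions with data $g_n$. Along a subsequence, $u_n\to u$ uniformly and $g_n\to g$ weakly$^*$ in $L^\infty$. The limit $u$ minimizes $E(w)-\int gw$, so it solves \eqref{eq_g} and belongs to $\Cont_0^1(\Ob)$. By Proposition \ref{pr_stab}, $u_n\to u$ in $\Cont^1(\Ob)$.
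\end{proof}

\section{Application to Kirchhoff functionals}\label{sec_app}

For the norms of Section \ref{sec_reg}, no regularity has to be assumed of the minimizer.

\begin{theorem}\label{th_app}
Let $H=\No^p/p$ be as in Theorem \ref{th_reg} and assume $(Q_f)$. Let $u_0\in W_0^{1,p}(\Omega)$, and let $M$ be continuous and positive at $E(u_0)$. If $J(u_0+\varphi)\ge J(u_0)$ for all $\varphi$ small in $\Cont_0^1(\Ob)$, then $u_0\in\Cont^1_0(\Ob)$ and $u_0$ is a local minimizer of $J$ in $W_0^{1,p}(\Omega)$.
\end{theorem}

\begin{proof}
The function $u_0$ is a weak solution of \eqref{eq_P}. We recall why it is bounded. For $T\geq1$ and $t\in[T,2T]$, we test with $g_t=(|u_0|-t)^+\operatorname{sgn}u_0$ and get
$$\n{g_t}_q^p\le C\big(T^{q-1}\n{g_t}_1+\n{g_t}_q^q\big).$$
For large $T$ the last term can be absorbed. With $Y(t)=T\,|\{|u_0|>t\}|^{1/q}$, H\"older's inequality then gives
$$(s-t)Y(s)\le T\n{g_t}_q\le CT\,Y(t)^{\frac{q-1}{p-1}}\qquad\text{for }t<s .$$
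As $Y(T)\to0$ when $T\to\infty$, (F2) shows that $u_0\in L^\infty$. Now Theorem \ref{th_reg} gives $u_0\in\Cont^1_0(\Ob)$, and Theorem \ref{th_BN} applies.
\end{proof}

\subsection{Remarks on the scope of the results}
\begin{itemize}
\item By Remark \ref{rm_norms}, Theorems \ref{th_reg} and \ref{th_app} hold for the $p$-Laplacian of the $\ell^s$ norm, for all $s\ge2$ and $p>1$. For $1<s<2$, Theorem \ref{th_BN} applies, but we do not prove $\Cont^1$ regularity.
\item Theorem \ref{th_reg} gives a uniform modulus of continuity for the gradient, but no H\"older exponent.
\item There is no $\Cont^1$ regularity theory in the generality of Theorem \ref{th_BN}: Mooney \cite{Moo} constructed a uniformly convex integrand on $\R^4$ with a Lipschitz minimizer which is not $\Cont^1$.
\end{itemize}

\section{A remark about strict convexity}\label{sec_ex}

We do not know whether $(H_c)$ can be weakened to strict convexity alone. Convexity is not enough, even for a local functional with a Lipschitz nonlinearity.

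\begin{proposition}
Let $0\in\Omega$, $M\equiv1$, and
$$H(\xi)=\big((|\xi|-1)^+\big)^2,\qquad F(x,s)=2^{N+1}\big((|s|-|x|)^+\big)^2-s^2 .$$
Then $0$ is a local minimizer of $J$ in $\Cont^1_0(\Ob)$, but not with respect to the $L^\infty$ or the $W_0^{1,2}$ norm.
\end{proposition}

\begin{proof}
Put $I=\int_{B_1}(1-|x|)^2$. Let $u\in X_{1/8}$ and $b=|u(0)|$. Then $E(u)=0$, $|u|\ge(b-|x|/8)^+$ and $|u|-|x|\le b-|x|/2$. Hence
$$J(u)\ge b^{N+2}I\,(8^N-2^{2N+1})\ge0 .$$
On the other hand, $u_b=(b-|x|)^+$ tends to $0$ in $L^\infty$ and in $W^{1,2}_0$ as $b\to0$. It satisfies $E(u_b)=0$ and $J(u_b)=-b^{N+2}I<0$.
\end{proof}

\end{document}
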